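# An optimal local law for sample covariance matrices with non-identically distributed columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louart and Couillet proved a deterministic equivalent for the resolvent of a sample covariance matrix whose columns are independent, concentrated and not identically distributed, at a fixed distance from the spectrum. We prove that this equivalent remains valid, with the optimal error, down to the scale of the eigenvalue spacing, up to logarithms. We assume only that quadratic forms of the columns concentrate and that their second-moment matrices are comparable. These matrices may all differ and need not commute. No condition is imposed on the aspect ratio, the spectral edges or the stability of the fixed-point equation. The proof reveals the columns in a uniformly random order.

## 1. Introduction and results

Let $x_1,\dots,x_n\in\mathbb R^p$ be independent and not necessarily centered. Put
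$$\Sigma_i=\mathbb E\,x_ix_i^T,\qquad S=\frac1n\sum_i x_ix_i^T,\qquad G(z)=(S-z)^{-1}.$$
The deterministic equivalent of $G$ is defined by
$$M(z)=\Big(\frac1n\sum_i\frac{\Sigma_i}{1+\delta_i}-z\Big)^{-1},\qquad \delta_i=\frac1n\operatorname{tr}\Sigma_iM(z).\tag{1}$$
For $z\notin[0,\infty)$, this system has a solution which is the Stieltjes transform of a compactly supported positive matrix-valued measure on $[0,\infty)$ of total mass $I$ [2, §1.1]. We always use this solution. The trace of the measure is denoted by $\mu$; it has mass $p$.

We write $\operatorname{Im}A=(A-A^*)/2\mathrm i$. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\preceq$ denote the operator norm, the Frobenius norm and the semidefinite order.

### 1.1 Previous results

**Different matrices $\Sigma_i$.** The main theorem of Louart and Couillet [1] assumes convex concentration and allows a common mean of norm $O(\sqrt p)$. At fixed $z<0$, it approximates bilinear forms of $G$ with error $\sqrt{\log n/n}$, using a leave-one-out variant of (1).

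The strongest successor we know is the 2026 version of Louart [2]. For bounded $\Sigma_i$ and $p=O(n)$, it gives errors $n^{-1/2}$ for bilinear forms and $O(1)$ for traces, under moment bounds on quadratic forms. It requires $z$ to stay in a fixed compact subset of $\mathbb C\setminus[0,\infty)$. In related models, Chouard [3] lets $z$ approach the real axis, with non-optimal powers of $\operatorname{Im}z$, and Zhuang, Zhang, Xu and Song [4] exclude eigenvalues outside the support.

**Local laws.** Optimal local laws were proved by Knowles and Yin [5] for a common linear transform of independent entries. Alt, Erdős and Krüger [6] treat independent entries with a variance profile, hence diagonal $\Sigma_i$. The theory of correlated entries, as in [7], requires conditions on higher cumulants.

Under quadratic-form concentration, Fan, Ma, Paquette and Wang [8] proved the averaged law, and Ma and Misiakiewicz [9] proved the anisotropic law. These two local laws assume centered columns with **one common covariance**, $p\asymp n$, and a regular spectral domain. They hold for $\operatorname{Im}z\ge n^{-1+\epsilon}$ and lose a factor $n^\epsilon$.

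### 1.2 New results

Let $\Gamma\succeq0$ and $K,L\ge1$. A random vector $y$ satisfies $\mathrm{QF}(\Gamma;K,L,\varpi)$ if, for every deterministic complex matrix $A$, the variable $\xi(A)=y^*Ay-\mathbb E\,y^*Ay$ obeys
$$\mathbb E|\xi(A)|^2\le K^2|A|_\Gamma^2,\qquad \mathbb P\big(|\xi(A)|>L|A|_\Gamma\big)\le\varpi,\qquad |A|_\Gamma:=\|\Gamma^{1/2}A\Gamma^{1/2}\|_F .$$

**Theorem 1 (local law).** Let $n,p$ be arbitrary, $N=n+p$ and $\ell=1+\log N$. Fix $\kappa\ge1$ and $D\ge6$. Suppose that for some nonzero matrix $0\preceq\Sigma\preceq I$,
$$\kappa^{-1}\Sigma\preceq\Sigma_i\preceq\kappa\Sigma\qquad(1\le i\le n),$$
and that each $x_i$ satisfies $\mathrm{QF}(\Sigma;K,L,N^{-D})$. For $z=E+\mathrm i\eta$ with $\eta>0$, put
$$\mathcal N(z)=\eta\operatorname{tr}\big(\Sigma\operatorname{Im}M(z)\big),\qquad \varphi=C_1\ell\,(L^2+K^6\ell^2).$$
The following statements hold with constants $C,C_1$ depending only on $\kappa$ and $D$.

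**(a)** If $\mathcal N(z)\ge\varphi$, then for all $u,v\in\mathbb C^p$ and $t\ge1$,
$$\mathbb P\left(|u^*(G-M)v|>CK^3\sqrt{\frac{t\,(u^*\operatorname{Im}M\,u)(v^*\operatorname{Im}M\,v)}{\mathcal N(z)}}\right)\le16e^{-t}+CN^{2-D}.$$

**(b)** For every $z$ in the upper half-plane and every $0\preceq A\preceq\Sigma$, with probability at least $1-CN^{2-D}$,
$$|\operatorname{tr}A(G-M)|\le C\varphi/\eta .$$
If $\mathcal N(z)\ge\varphi$, the bound improves to $CK^3\ell^{3/2}/\eta$.

**(c)** If $\Sigma=I$, then with probability at least $1-CN^{5-D}$,
$$\sup_{E\in\mathbb R}\big|\#\{j:\lambda_j(S)\le E\}-\mu((-\infty,E])\big|\le C\varphi .$$

To interpret the theorem, take $\Sigma=I$. Then $\mathcal N(z)$ is the predicted number of eigenvalues in a smoothed window of width $\eta$ around $E$.

Suppose the columns satisfy the Hanson–Wright inequality, as centered vectors with sub-Gaussian convex concentration do [10]. Then $K=O(1)$, $L=O(\ell)$ and $\varphi=O(\log^3N)$. In the bulk, for $p\asymp n$, part (a) gives the error $(n\eta)^{-1/2}$, **with no logarithmic loss**, for all $\eta\ge C\log^3n/n$. Part (c) gives Kolmogorov distance $O(\log^3N/p)$.

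Under the concentration hypothesis of [8, 9], one may take $K=L=N^\epsilon$ for any $\epsilon>0$ and large $N$. Finitely many moments also suffice: a bounded $m$-th moment of $\xi(A)/\|A\|_F$, with $m\ge2$, gives $L=O(N^{D/m})$.

The orders $(n\eta)^{-1/2}$ and $1/\eta$ are the optimal ones from the Gaussian theory. We do not claim that the powers of the logarithm are optimal.

The second result treats the model of [1], including its large mean. Concentration is required only of each column separately.

**Theorem 2 (the Louart–Couillet model).** Fix $\kappa\ge1$ and $q>0$. Assume $p\le\kappa n$, and $\|\mathbb Ex_i-s\|\le\kappa$ for all $i$, where $\|s\|^2\le\kappa n$. Assume that for every convex $1$-Lipschitz $f$ and an independent copy $x_i'$,
$$\mathbb P(|f(x_i)-f(x_i')|\ge t)\le\kappa e^{-t^q/\kappa}\qquad(t>0).$$
Let $\kappa^{-1}\le|z|\le\kappa$ and $d=\operatorname{dist}(z,[0,\infty))>0$. Suppose that either

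1. $d\ge1/\kappa$, or
2. $\operatorname{Cov}(x_i)\succeq I/\kappa$ for all $i$, and $\frac1n\operatorname{Im}\operatorname{tr}M(z)\ge1/\kappa$.

Then, with $C,c>0$ depending only on $\kappa$ and $q$, all unit vectors $u,v$ and all $t\ge1$ satisfy
$$\mathbb P\Big(|u^*(G-M)v|>C\sqrt{t/(nd)}\Big)\le16e^{-t}+Cn^2e^{-(nd)^c}.$$

Case 1 removes the factor $\sqrt{\log n}$ from the rate in [1]. Case 2 extends the equivalent into the bulk, down to $d=(\log n)^C/n$.

To our knowledge, Theorem 1 is the first optimal local law for general non-commuting $\Sigma_i$. Even for a common covariance, it removes the regularity and aspect-ratio assumptions of [8, 9], so it covers cusps, small gaps and the hard edge.

It does not contain everything in those papers. For ill-conditioned $\Sigma$, our weighted concentration hypothesis is stronger than theirs. We do not treat the other blocks of the linearized resolvent, and we do not exclude $O(\varphi)$ outliers.

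### 1.3 Method

We replace the terms $\Sigma_i/(1+\delta_i)$ in (1) by $x_ix_i^T$, one at a time. A martingale interpolation of this kind was used by Cheng and Montanari [11] for i.i.d. samples at negative $z$. It is a discrete relative of the characteristic method [12] and of the Bernoulli flow of Henheik and Knowles [13].

The additional idea here is to use a **uniformly random order** and to measure the error in $\delta_i$ relative to $\operatorname{Im}\delta_i$. When $r$ columns remain, the Ward identity then bounds the linear drift by $1/r$ times the error, with constant exactly one. This replaces the stability analysis of (1). The interpolation ends at $G$ itself, so no Gaussian comparison is needed.

## 2. A general estimate

Both theorems follow from one statement about arbitrary second moments. In Sections 2 and 3, the letters $G$ and $M$ denote the more general objects defined below.

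We use the Ward identity: if $-\operatorname{Im}(F^{-1})=B\succ0$, then
$$\operatorname{Im}F=FBF^*=F^*BF\preceq B^{-1},\qquad\|F\|\le\|B^{-1}\|.\tag{2}$$

Let $y_1,\dots,y_n\in\mathbb C^p$ be independent, with $V_i=\mathbb E\,y_iy_i^*$. Let $Z$ be a matrix with $\operatorname{Im}Z\succ0$, and let $\zeta_i\ne0$ satisfy $\operatorname{Im}\zeta_i\ge0$. Put
$$G=\Big(\sum_i\zeta_i^{-1}y_iy_i^*-Z\Big)^{-1}.$$
Suppose that $M$ and $a_1,\dots,a_n$ satisfy
$$M=-\Big(Z+\sum_ia_iV_i\Big)^{-1},\qquad a_i=-\frac1{\zeta_i+\operatorname{tr}V_iM},\qquad\operatorname{Im}a_i>0.$$
Define
$$\rho_i=\operatorname{Im}(\zeta_i+\operatorname{tr}V_iM),\qquad B=\operatorname{Im}Z+\sum_i(\operatorname{Im}a_i)V_i .$$
Then
$$\operatorname{Im}a_i=|a_i|^2\rho_i\le1/\rho_i.\tag{3}$$

Let $N\ge\max(n,p)$ be an integer and $\ell=1+\log N$. Let $0<\nu\le N$, $0<\varepsilon\le1$, $K,L\ge1$ and $\varpi\le1/N$. Assume that there are matrices $\Gamma_i\succeq0$ such that the following hold.

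**(A1)** For all $i$, we have $V_i,\Gamma_i\preceq\rho_iB/\nu$ and $\operatorname{tr}(\Gamma_i\operatorname{Im}M)\le\rho_i$. Moreover,
$$\sum_i(\operatorname{Im}a_i)\Gamma_i\preceq B,\qquad\sum_i\rho_i\operatorname{Im}a_i\le K^2\nu .$$

**(A2)** Each $y_i$ satisfies $\mathrm{QF}(\Gamma_i;K,L,\varpi)$.

**(A3)** Let $J$ contain each index independently with probability $1/2$, independently of the $y_i$. With probability at least $1-\varpi$,
$$\operatorname{Im}Z+\sum_{i\in J}\operatorname{Im}(-1/\zeta_i)\,y_iy_i^*\succeq\varepsilon B.$$
This is automatic if $\operatorname{Im}Z\succeq\varepsilon B$.

**Theorem 3.** There is an absolute constant $C_0$ with the following property. Assume (A1)–(A3), $t_0\ge1$, and
$$\nu\varepsilon\ge C_0t_0(L^2+K^6\ell^2).\tag{4}$$
Put $P_0=C_0N^2(e^{-t_0}+\varpi)$. Let $A_0\succeq0$ and $h>0$ satisfy $\operatorname{tr}(A_0\operatorname{Im}M)\le h$.

**(a)** For every $t\ge1$, outside an event of probability $4e^{-t}+P_0$,
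$$|\operatorname{tr}A_0(G-M)|\le C_0K^3h\sqrt{t/(\nu\varepsilon)}.$$

**(b)** If also $A_0\preceq hB/\nu$, then outside an event of probability $P_0$,
$$|\operatorname{tr}A_0(G-M)|\le C_0K^3h\,\ell\sqrt{t_0}/(\nu\varepsilon).$$

The proof uses two standard inequalities.

*Matrix Chernoff without replacement* [14, Theorem 2.2]. Let $X_1,\dots,X_N\succeq0$ be $p\times p$ matrices with $\|X_i\|\le R$ and $\sum_iX_i\preceq I$. Let $U$ be a uniform subset of size $r$. For $u\ge6r/N$,
$$\mathbb P\Big(\Big\|\sum_{i\in U}X_i\Big\|\ge u\Big)\le p\,2^{-u/R}.$$
If $\sum_iX_i=I$, then also
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_{i\in U}X_i\Big)\le\frac r{2N}\Big)\le p\,e^{-r/(8NR)}.$$

*Freedman's inequality* [15]. Consider a complex martingale starting at zero, with increments bounded by $R$ and total conditional variance at most $\sigma^2$. Its final value has modulus at most $C(\sigma\sqrt t+Rt)$ with probability at least $1-4e^{-t}$.

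## 3. Proof of Theorem 3

In this section, $C$, $O(\cdot)$ and $\lesssim$ involve absolute constants independent of $C_0$. We choose $C_0$ sufficiently large at the end.

### 3.1 Normalization

Make the substitutions
$$y_i\to\rho_i^{-1/2}B^{-1/2}y_i,\qquad\zeta_i\to\zeta_i/\rho_i,\qquad a_i\to\rho_ia_i,$$
$$Z\to B^{-1/2}ZB^{-1/2},\qquad A_0\to h^{-1}B^{-1/2}A_0B^{-1/2},$$
and transform $\Gamma_i$ in the same way as $V_i$. Then $G$ and $M$ become $B^{1/2}GB^{1/2}$ and $B^{1/2}MB^{1/2}$. The hypotheses and conclusions are invariant. We may therefore assume $B=I$, $\rho_i=1$ and $h=1$.

With $T_i=V_i+\Gamma_i$, we now have
$$\operatorname{Im}a_i=|a_i|^2\le1,\qquad\|T_i\|\le2/\nu,\qquad\sum_i|a_i|^2T_i\preceq2I,\qquad\sum_i|a_i|^2\le K^2\nu .$$
Append dummy indices with $y_i=0$, $V_i=\Gamma_i=0$, $a_i=0$ and $\zeta_i=1$ until there are $N$ indices. Revealing a dummy index changes nothing, so the one-step estimates below are trivial for it.

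Let $\mathcal A$ consist of all $V_i$ and $\Gamma_i$, together with $A_0$ in case (b). Every $A\in\mathcal A$ satisfies
$$0\preceq A\preceq I/\nu,\qquad\operatorname{tr}(A\operatorname{Im}M)\le1.$$
A *test* is an element of $\mathcal A$, to which we assign the exponent $\alpha=1$. In case (a), $A_0$ is one further test, with exponent $\alpha=1/2$.

### 3.2 The interpolation

Give the indices independent uniform labels in $[0,1]$, independent of the $y_i$. Let $U_r$ be the set of the $r$ indices with the largest labels, and put
$$G_r=\Big(\sum_{i\notin U_r}\zeta_i^{-1}y_iy_i^*-\sum_{i\in U_r}a_iV_i-Z\Big)^{-1}.$$
Thus $G_N=M$ and $G_0=G$. Time runs from $r=N$ down to $r=0$.

Let $\mathcal F_r$ be generated by $U_N,\dots,U_r$ and the vectors $y_i$ with $i\notin U_r$. Given $\mathcal F_r$, the next index $k$ is uniform in $U_r$. Given $k$ as well, $y_k$ has its original law.

Define
$$B_r=-\operatorname{Im}(G_r^{-1})=\operatorname{Im}Z+\sum_{i\in U_r}|a_i|^2V_i+\sum_{i\notin U_r}\operatorname{Im}(-1/\zeta_i)\,y_iy_i^*,$$
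$$e_r(A)=\operatorname{tr}A(G_r-M),\qquad\Lambda_r=\max_{A\in\mathcal A}|e_r(A)|.$$
We use the deterministic scales
$$b_r=\varepsilon+\frac rN,\qquad\nu_r=\nu b_r\quad(r\ge0),$$
$$\tau_r=\frac1{b_r}\Big(\frac1N+\frac\varepsilon{\ell r}\Big),\qquad\gamma_r=\min\Big(\frac1r,120\tau_r\Big)\quad(r\ge1).$$
Note that $\nu\varepsilon=\nu_0\le\nu_r\le2N$ and $\tau_r\ge1/(2N)$.

An integral comparison and the bound $\sum_{s\le N}1/s\le\ell$ give
$$\sum_{s>r}\tau_s\nu_s^{-\beta}\le3\nu_r^{-\beta}\qquad(\beta\ge1/2).\tag{5}$$
We also have
$$\prod_{r<u\le s}(1+\gamma_u)\le C\,b_s/b_r\qquad(0\le r<s\le N).\tag{6}$$
To see this, put $r_0=\lceil\varepsilon N\rceil$. Since $\varepsilon N\ge\nu\varepsilon\ge1$, we have $\sum_{u\le r_0}\tau_u\le3$. The factors with $u\le r_0$ therefore have bounded product. Put $r'=\max(r,r_0)\ge Nb_r/2$. The remaining factors, if there are any, have product at most $\exp(\sum_{r'<u\le s}1/u)\le s/r'\le2b_s/b_r$.

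Call a time $r\ge1$ *regular* if
$$B_r\succeq\frac{b_r}{10}I,\qquad\frac1r\sum_{k\in U_r}|a_k|^2T_k\preceq12b_r\tau_rI,\qquad\frac1r\sum_{k\in U_r}|a_k|^2\le6K^2\nu_r\tau_r.\tag{7}$$

**Lemma 4.** All times are regular with probability at least $1-CN^2e^{-t_0}-\varpi$.

*Proof.* Apply the upper Chernoff bound to the matrices $|a_i|^2T_i/2$ and to the scalars $|a_i|^2/(K^2\nu)$, with $R=1/\nu$ and $u=6(r/N+\varepsilon/\ell)$. For each $r$, the last two conditions in (7) fail with probability at most $(p+1)2^{-6\nu_0/\ell}$.

For $r\ge\varepsilon N/4$, apply the lower Chernoff bound to $X_i=|a_i|^2V_i+N^{-1}\operatorname{Im}Z$. These matrices sum to $I$ and have norm at most $2/\nu$. Outside probability $pe^{-\nu_0/64}$, we obtain $B_r\succeq\frac r{2N}I\succeq\frac{b_r}{10}I$.

For $r<\varepsilon N/4$, let $J$ be the set of indices with label at most $1/2$. Outside probability $e^{-N/8}$, we have $|J|\le3N/4$, and so $J\cap U_r=\emptyset$ for all these $r$. On the event in (A3), this gives $B_r\succeq\varepsilon I\succeq\frac{b_r}2I$.

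A union bound, (4) and $N\ge\nu_0$ finish the proof. ∎

### 3.3 One step

Call $r\ge1$ *good* if it is regular, $\Lambda_r\le\nu_r^{-1/2}$ and $|e_r(A_0)|\le1$. This event belongs to $\mathcal F_r$. At a good time, every test satisfies
$$|e_r(A)|\le\nu_r^{1/2-\alpha}.\tag{8}$$

Let $k$ be the next index, and put $R=(G_r^{-1}+a_kV_k)^{-1}$. Write $\xi_k$ for the centered quadratic form of $y_k$. For a test $A$, let $\mathcal E_r(A)$ be the event
$$|\xi_k(RAR)|\le L|RAR|_{\Gamma_k},\qquad|\xi_k(R)|\le L|R|_{\Gamma_k}.$$
Given $\mathcal F_r$ and $k$, it fails with probability at most $2\varpi$. Define
$$\Delta_r(A)=\big(e_{r-1}(A)-e_r(A)\big)\,\mathbf 1_{\{r\text{ good}\}}\,\mathbf 1_{\mathcal E_r(A)}.$$

**Lemma 5.** For every test $A$ with exponent $\alpha$,
$$\big|\mathbb E[\Delta_r(A)\mid\mathcal F_r]\big|\le\gamma_r\Lambda_r+CK^3\tau_r\nu_r^{-\alpha},\tag{9}$$
$$\mathbb E\big[|\Delta_r(A)|^2\mid\mathcal F_r\big]\lesssim K^2\tau_r\nu_r^{-2\alpha},\qquad|\Delta_r(A)|\lesssim L\nu_r^{-\alpha-1/2}.\tag{10}$$

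*Proof.* Assume that $r$ is good. Write $G$ for $G_r$, fix $k\in U_r$, and drop the index $k$ from $a,\zeta,y,V,\Gamma,T,\xi$.

*Step 1: deterministic bounds.* By (2) and (7),
$$\|G\|\le10/b_r,\qquad GG^*,\ G^*G\preceq10\operatorname{Im}G/b_r.$$
Goodness gives $\operatorname{tr}(A\operatorname{Im}G)\le2$ and $\operatorname{tr}(T\operatorname{Im}G)\le4$. Since $\|T\|\le2/\nu$, it follows that
$$\|T^{1/2}GT^{1/2}\|\lesssim\nu_r^{-1},\qquad\|T^{1/2}GT^{1/2}\|_F^2\lesssim\nu_r^{-1},\qquad\|A^{1/2}GT^{1/2}\|\lesssim\nu_r^{-\alpha}.\tag{11}$$
For the last bound, use the Frobenius norm of $A^{1/2}G$ when $\alpha=1/2$, and use $\|A\|\le1/\nu$ when $\alpha=1$.

Put
$$w=w_k=|a|^2\operatorname{tr}A(GTG^*+G^*TG).$$
The same facts and (7) give
$$w_k\lesssim\nu_r^{-1},\qquad\frac1r\sum_{k\in U_r}w_k\lesssim\tau_r.\tag{12}$$

The resolvent identity reads $R-G=-aGVR=-aRVG$. Since $V\preceq T$ and $\nu_r$ is large, the first bound in (11) implies
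$$\|T^{1/2}RW\|\le2\|T^{1/2}GW\|,\qquad\|WRT^{1/2}\|\le2\|WGT^{1/2}\|$$
for every matrix $W$. The same inequalities hold in Frobenius norm. Combining them with (11), we obtain
$$|R|_\Gamma\lesssim\nu_r^{-1/2},\qquad|a|\,|RAR|_\Gamma\lesssim\sqrt w\,\nu_r^{-\alpha},\qquad|\operatorname{tr}V(R-G)|\lesssim\nu_r^{-1}.\tag{13}$$
Likewise,
$$|a\operatorname{tr}A(R-G)VR|\le|a|^2\|A^{1/2}GV^{1/2}\|_F\,\|V^{1/2}RV^{1/2}\|\,\|V^{1/2}RA^{1/2}\|_F\lesssim w/\nu_r.\tag{14}$$
The same bound holds for $a\operatorname{tr}AGV(R-G)$. Hence
$$g:=a^2\operatorname{tr}ARVR=a^2\operatorname{tr}AGVG+O(w/\nu_r),\qquad|g|\lesssim w.\tag{15}$$

*Step 2: expansion of the increment.* Put
$$X=\xi(RAR),\qquad Y=\xi(R),\qquad\theta_0=\operatorname{tr}V(R-M),\qquad\theta=\theta_0+Y.$$
By (13), $\theta_0=e_r(V)+O(\nu_r^{-1})=O(\nu_r^{-1/2})$. On $\mathcal E_r(A)$ we have $|Y|\lesssim L\nu_r^{-1/2}$. By (4), both $|\theta_0|$ and $|Y|$ are then at most $1/4$.

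Since $\zeta+y^*Ry=-1/a+\theta$, the Sherman–Morrison formula gives
$$G_{r-1}=R+\frac a{1-a\theta}Ryy^*R.$$
Also $R-G=-aRVR+a(R-G)VR$. Therefore, on $\mathcal E_r(A)$,
$$\Delta_r(A)=\frac{aX+g\theta}{1-a\theta}+a\operatorname{tr}A(R-G)VR.\tag{16}$$
In particular,
$$|\Delta_r(A)|\lesssim|aX|+w\big(|Y|+\nu_r^{-1/2}\big).$$
Together with (A2), (12) and (13), this proves both bounds in (10).

Put $\chi=(1-a\theta_0)^{-1}$, which does not depend on $y$. Expand (16) in $Y$, using (14), (15) and $\chi\theta_0=e_r(V)+O(\nu_r^{-1})$. On $\mathcal E_r(A)$,
$$\Delta_r(A)=a^2\operatorname{tr}(AGVG)\,e_r(V)+\chi aX+\chi^2gY+O\big(|aX|\,|aY|+w|Y|^2+w/\nu_r\big).\tag{17}$$

*Step 3: the error terms.* The variables $X$ and $Y$ are centered. By Cauchy–Schwarz, their expectations on $\mathcal E_r(A)$ are at most $\sqrt{2\varpi}$ times their $L^2$ norms. Hence all terms of (17) after the first contribute at most
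$$C\Big(K\sqrt{\varpi w}\,\nu_r^{-\alpha}+Kw\sqrt{\varpi/\nu_r}+K^2|a|\sqrt w\,\nu_r^{-\alpha-1/2}+K^2w/\nu_r\Big)$$
to the expectation over $y$.

Now average over $k\in U_r$. We have $\varpi\le2\tau_r$ and $\varpi\le2/\nu_r$. By Cauchy–Schwarz, (7) and (12), the average of $\sqrt{w_k}$ is $O(\sqrt{\tau_r})$, and the average of $|a_k|\sqrt{w_k}$ is $O(K\tau_r\sqrt{\nu_r})$. The averaged error is therefore $O(K^3\tau_r\nu_r^{-\alpha})$.

*Step 4: the linear term.* By Cauchy–Schwarz,
$$|\operatorname{tr}AGV_kG|\le\tfrac12\operatorname{tr}A(GV_kG^*+G^*V_kG).$$
The definition of $B_r$ and (7) give
$$\frac1r\sum_{k\in U_r}|a_k|^2V_k\preceq\gamma_rB_r.$$
The Ward identity (2) now yields
$$\frac1r\sum_{k\in U_r}|a_k|^2\,|\operatorname{tr}AGV_kG|\,|e_r(V_k)|\le\gamma_r\Lambda_r\operatorname{tr}(A\operatorname{Im}G)\le\gamma_r\Lambda_r\big(1+|e_r(A)|\big).$$
By goodness and (8), $\gamma_r\Lambda_r|e_r(A)|\le120\tau_r\nu_r^{-\alpha}$. This proves (9). ∎

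### 3.4 Closing the argument

For each test, define the martingale
$$\mathcal M_r(A)=\sum_{s>r}\big(\Delta_s(A)-\mathbb E[\Delta_s(A)\mid\mathcal F_s]\big).$$
By (5) and (10), its total conditional variance up to time $r$ is $O(K^2\nu_r^{-2\alpha})$. Its increments up to that time are $O(L\nu_r^{-\alpha-1/2})$. Since $\nu_r\ge L^2t_0$, Freedman's inequality gives
$$\mathbb P\big(|\mathcal M_r(A)|>CK\sqrt t\,\nu_r^{-\alpha}\big)\le4e^{-t}\qquad(1\le t\le t_0).\tag{18}$$

Let $\Omega$ be the event on which all times are regular, all events $\mathcal E_r(A)$ hold, and $|\mathcal M_r(A)|\le CK\sqrt{t_0}\,\nu_r^{-\alpha}$ for all $r$ and all tests. There are at most $2N+1$ tests, so
$$\mathbb P(\Omega^c)\le CN^2(e^{-t_0}+\varpi).$$

We show by downward induction that all times are good on $\Omega$. Time $N$ is good because $G_N=M$. Suppose that all times $s>r$ are good. Then (5) and (9) give, for all $j\ge r$ and all tests,
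$$|e_j(A)|\le\psi\,\nu_j^{-\alpha}+\sum_{s>j}\gamma_s\Lambda_s,\qquad\psi=CK^3\sqrt{t_0}.\tag{19}$$
Take the maximum over $\mathcal A$. The discrete Gronwall inequality, (6) and $\sum_s\gamma_s\le\ell$ give
$$\Lambda_r\le\frac\psi{\nu_r}+\sum_{s>r}\gamma_s\frac\psi{\nu_s}\prod_{r<u<s}(1+\gamma_u)\le\frac{C\ell\psi}{\nu_r}.\tag{20}$$
By (4), this is at most $\nu_r^{-1/2}$.

By (5), we also have $\sum_{s>r}\gamma_s\Lambda_s\le C\nu_r^{-1/2}$. Hence (19) gives $|e_r(A_0)|\le(\psi+C)\nu_r^{-1/2}\le1$. This completes the induction, and (20) also holds at $r=0$.

Part (b) is (20) at $r=0$. For part (a), (5) and (9) give, on $\Omega$,
$$|e_0(A_0)|\le|\mathcal M_0(A_0)|+CK^3\nu_0^{-1/2}.$$
Apply (18) with $\min(t,t_0)$ in place of $t$. ∎

## 4. Proof of Theorem 1

### Parts (a) and (b)

Take $y_i=x_i/\sqrt n$, $\zeta_i=1$ and $Z=zI$. Then $a_i=-1/(1+\delta_i)$. Put
$$\rho=\frac1n\operatorname{tr}(\Sigma\operatorname{Im}M),\qquad\beta=\eta+\frac1n\sum_i\operatorname{Im}a_i.$$
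Comparability of the $\Sigma_i$ gives
$$\rho/\kappa\le\rho_i\le\kappa\rho,\qquad\kappa^{-1}\beta\Sigma\preceq B\preceq\kappa\beta I.\tag{21}$$
Choose
$$\Gamma_i=\frac\Sigma{\kappa n},\qquad\nu=\frac{n\rho\beta}{\kappa^3},\qquad\varepsilon=\frac\eta{\kappa\beta},\qquad\varpi=N^{-D},\qquad t_0=D\ell.$$

By (21), we have $V_i,\Gamma_i\preceq\kappa\Sigma/n\preceq\rho_iB/\nu$, and
$$\operatorname{tr}(\Gamma_i\operatorname{Im}M)\le\rho_i,\qquad\sum_i(\operatorname{Im}a_i)\Gamma_i\preceq B,\qquad\sum_i\rho_i\operatorname{Im}a_i\le\kappa^4\nu,\qquad\operatorname{Im}Z\succeq\varepsilon B.$$
Thus (A1)–(A3) hold with $\kappa^2K$ and $\kappa L$ in place of $K$ and $L$. By (3),
$$n\rho\beta=\mathcal N(z)+\rho\sum_i\operatorname{Im}a_i\le p+\kappa n,$$
so $\nu\le N$. Finally, $\nu\varepsilon=\mathcal N(z)/\kappa^4$. If $C_1$ is large enough, $\mathcal N(z)\ge\varphi$ therefore implies (4).

For (a), scale $u$ and $v$ so that $u^*\operatorname{Im}M\,u=v^*\operatorname{Im}M\,v=1$. Apply Theorem 3(a) with $h=4$ to the four matrices $(u+\mathrm i^jv)(u+\mathrm i^jv)^*$, and polarize.

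For (b) with $\mathcal N(z)\ge\varphi$, take $h=n\rho$. Then $A\preceq\Sigma\preceq hB/\nu$ and $h/(\nu\varepsilon)=\kappa^4/\eta$. Theorem 3(b) gives the claim.

Now suppose $\mathcal N(z)<\varphi$. If $\operatorname{tr}\Sigma\le\varphi$, the trivial bound $2\operatorname{tr}\Sigma/\eta$ suffices. Otherwise, $\mathcal N(E+\mathrm i\eta)$ increases continuously to $\operatorname{tr}\Sigma$ as $\eta\to\infty$. Hence there is $z_*=E+\mathrm i\eta_*$ with $\eta_*>\eta$ and $\mathcal N(z_*)=\varphi$. For real $x$, the inequality $|x-z|\ge(\eta/\eta_*)|x-z_*|$ gives
$$\Big|\frac1{x-z}-\frac1{x-z_*}\Big|\le\frac{\eta_*}\eta\operatorname{Im}\frac1{x-z_*}.$$
For $F=G$ and $F=M$, it follows that
$$|\operatorname{tr}A(F(z)-F(z_*))|\le\frac{\eta_*}\eta\operatorname{tr}\big(A\operatorname{Im}F(z_*)\big).$$
By the case already proved, both $|\operatorname{tr}A(G-M)(z_*)|$ and $\operatorname{tr}(A\operatorname{Im}F(z_*))$ are at most $C\varphi/\eta_*$, with the required probability. This proves (b).

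### Part (c)

We may assume $\varphi<p$. Write $\widehat F(E)=\#\{j:\lambda_j(S)\le E\}$, $F(E)=\mu((-\infty,E])$ and $f=\operatorname{tr}(G-M)$.

*Step 1: properties of $\mu$.* Taking the trace of $M^{-1}M=I$ in (1) gives
$$\int\frac{x\,d\mu(x)}{x-z}=p+z\operatorname{tr}M=n-\sum_i\frac1{1+\delta_i}.\tag{22}$$
Expansion at $z=\infty$ shows that $\int x\,d\mu=\frac1n\sum_i\operatorname{tr}\Sigma_i\le\kappa p$.

By (3) and (21), the imaginary part of (22) is $\sum_i\operatorname{Im}a_i\le\kappa n^2/\operatorname{Im}\operatorname{tr}M$. By Cauchy–Schwarz,
$$\Big(\int\frac{\eta\sqrt x\,d\mu}{|x-z|^2}\Big)^2\le\int\frac{\eta x\,d\mu}{|x-z|^2}\int\frac{\eta\,d\mu}{|x-z|^2}\le\kappa n^2.$$
Stieltjes inversion shows that $\mu$ has a density at most $Cn/\sqrt x$ on $(0,\infty)$. Consequently,
$$\mu((0,N^{-2}])\le C,\qquad\mathcal N(E+\mathrm i\eta)\le\frac{4p\eta^2}{E^2}+\frac{Cn\eta}{\sqrt E}\quad(E>0).\tag{23}$$

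If $\mu(\{0\})>0$, then $\operatorname{Im}\delta_i(\mathrm i\eta)\to\infty$ as $\eta\to0$, and (22) gives $\mu(\{0\})=p-n$. Since $S$ has rank at most $n$, we have $F(0)\le\widehat F(0)$ in every case.

*Step 2: smoothing.* Fix $E\ge N^{-2}$ and choose $\eta_0$ with $\mathcal N(E+\mathrm i\eta_0)=\varphi$. By (23), $\eta_0\ge N^{-3}$ if $C_1$ is large enough. We use a smoothing formula of Pleijel type. The function
$$k(u)=\frac12-\frac1\pi\Big(\arctan u+\frac u{1+u^2}\Big)$$
has derivative $-\frac2\pi(1+u^2)^{-2}$, so $|k(u)-\mathbf 1_{u\le0}|\le(1+u^2)^{-1}$. Moreover,
$$k\Big(\frac{x-E}{\eta_0}\Big)=\frac12-\frac1\pi\int_{\eta_0}^\infty\operatorname{Re}\frac1{x-E-\mathrm i\eta}\,d\eta-\frac{\eta_0}\pi\operatorname{Re}\frac1{x-E-\mathrm i\eta_0}.$$
Integrate against $\mu$ and against the eigenvalue counting measure, both of mass $p$. This gives
$$|\widehat F(E)-F(E)|\le2\varphi+2\eta_0|f(E+\mathrm i\eta_0)|+\int_{\eta_0}^\infty|f(E+\mathrm i\eta)|\,d\eta.\tag{24}$$

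Apply (b) at $\eta_0$ and at all points $\eta_0(1+1/N)^j\le N$. There are $O(N\ell)$ such points. Since $|f'|\le2p/\eta^2$, we obtain $|f(E+\mathrm i\eta)|\le CK^3\ell^{3/2}/\eta$ at $\eta_0$ and throughout $[\eta_0,N]$.

The QF hypothesis with $A=I$, together with $L^2\le\varphi<p$, gives $\operatorname{tr}S\le Cp$ outside probability $N^{1-D}$. Since $|(x-z)^{-1}+z^{-1}|\le x/\eta^2$ for $x\ge0$, we then have $|f|\le Cp/\eta^2$. The range $\eta\ge N$ thus contributes $O(1)$ to (24). Altogether,
$$|\widehat F(E)-F(E)|\le2\varphi+CK^3\ell^{5/2}\le C\varphi.$$

*Step 3: all energies.* The function $F$ is continuous on $(0,\infty)$. Choose $N^{-2}=E_0<\dots<E_m$, with $m\le p$, such that $F(E_{j+1})-F(E_j)\le1$ and $F(E_m)\ge p-1$. Step 2 holds at all these points outside probability $CN^{5-D}$. Monotonicity extends the bound to all $E\ge N^{-2}$.

For $0\le E<N^{-2}$, use (23) and
$$F(0)\le\widehat F(0)\le\widehat F(E)\le\widehat F(N^{-2}).$$
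Both functions vanish for $E<0$. ∎

**Remark (the bulk rate).** Let $\Sigma=I$, $p\asymp n$, $|z|\asymp1$ and $\frac1p\operatorname{Im}\operatorname{tr}M\ge c$. Restricting the imaginary part of (22) to $x\ge|z|/2$ gives
$$\sum_i\operatorname{Im}a_i\ge\frac{|z|}2\Big(\operatorname{Im}\operatorname{tr}M-\frac{4p\eta}{|z|^2}\Big).$$
Hence $\beta\ge c'$, and $\|M\|\le C$ by (2) and (21). The error in (a) for unit vectors is therefore $CK^3\sqrt{t/(n\eta)}$, as stated in the introduction.

## 5. Proof of Theorem 2

Constants now depend on $\kappa$ and $q$, and $\asymp$ between matrices refers to the semidefinite order. Put $\Sigma=I+ss^T$ and $w_i=x_i-\mathbb Ex_i$.

Concentration of linear forms gives $\|u^Tw_i\|_{L^m}\le Cm^{1/q}\|u\|$ for $m\ge2$. In particular,
$$\operatorname{Cov}(x_i)\preceq CI,\qquad I+\Sigma_i\asymp\Sigma,\qquad\operatorname{tr}\Sigma_i\le Cn.$$

Let $\zeta^2=z$ with $\sigma:=\operatorname{Im}\zeta>0$. Then $d\le|\zeta^2-(\operatorname{Re}\zeta)^2|\le2|\zeta|\sigma$. We apply Theorem 3 with
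$$y_i=x_i/\sqrt n,\qquad\zeta_i=\zeta,\qquad Z=\zeta I,\qquad N=n+p.$$
Its two resolvents are $\zeta G(z)$ and $\zeta M(z)$, and $a_i=-1/(\zeta(1+\delta_i))$. The condition $\operatorname{Im}a_i>0$ follows from
$$\operatorname{Im}\frac\zeta{x-z}=\frac{\sigma(x+|z|)}{|x-z|^2}\qquad(x\ge0).\tag{25}$$

**Verification of (A1).** We claim that
$$\rho_i\asymp1,\qquad B\asymp\Sigma.\tag{26}$$

First suppose that $\sigma$ is bounded below by a positive constant. This covers case 1. We have $\rho_i\ge\sigma$, and (2) gives
$$\rho_i\le|a_i|^{-1}\le|\zeta|+\operatorname{tr}\Sigma_i/(n\sigma)\le C.$$
By (3), $\operatorname{Im}a_i\asymp1$, and (26) follows.

It remains to treat case 2 with $\sigma$ sufficiently small. Here $\Sigma_i\asymp\Sigma$, so the $\rho_i$ are comparable to one another. By (25), $\operatorname{Im}(\zeta M)\succeq\frac{|\zeta|}2\operatorname{Im}M$, and hence $\rho_i\ge c$. Identity (22), which holds for any $\Sigma_i$, reads
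$$\sum_ia_i=\operatorname{tr}(\zeta M)+(p-n)/\zeta.$$
Thus $\frac1n\sum_i\operatorname{Im}a_i\ge c-C\sigma\ge c/2$. By (3), we conclude that $\rho_i\asymp1$ and $\frac1n\sum_i\operatorname{Im}a_i\asymp1$. This proves (26).

By (2) and (26), $\operatorname{Im}(\zeta M)\preceq C\Sigma^{-1}$. By (3), $\operatorname{Im}a_i\le C$. Therefore (A1) holds with $\Gamma_i=c\Sigma/n$, $\nu=cn$ and $K=C$.

**Verification of (A2).** We use a truncation argument of Adamczak [10]. Let $A\succeq0$ be real, with $\|A\|_F=1$. The function $x\mapsto\|Ax\|$ is convex and $1$-Lipschitz, and $\mathbb E\|Aw_i\|\le C$. Thus $\mathbb P(\|Aw_i\|>T)\le Ce^{-cT^q}$.

The function
$$f_T(x)=\sup_{\|Av\|\le T}\,(2v^TAx-v^TAv)$$
is convex and $2T$-Lipschitz. It equals $x^TAx$ whenever $\|Ax\|\le T$. Hence, for an independent copy $w_i'$,
$$\mathbb P\big(|w_i^TAw_i-w_i'^{\,T}Aw_i'|>T^2\big)\le Ce^{-cT^q}.$$
Integration and Jensen's inequality give
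$$\|w_i^TAw_i-\mathbb E\,w_i^TAw_i\|_{L^m}\le Cm^{2/q}\|A\|_F.$$
This extends to complex $A$ by taking real and imaginary parts, symmetrizing, and splitting into positive and negative parts.

The cross terms with $\mathbb Ex_i$ are linear forms in $w_i$. Their coefficient vectors have norm at most $C|A|_\Sigma$, because $(\mathbb Ex_i)(\mathbb Ex_i)^T\preceq C\Sigma$ and $I\preceq\Sigma$. So (A2) holds with $K=C$, any $L\ge1$, and tail probability $C\exp(-cL^{q/2})$.

**Verification of (A3).** Outside probability $e^{-n/8}$, we have $|J|\ge n/4$. Fix such a set $J$ and put $W_k=\sum_{j\in J,\,j\le k}w_j$. Then
$$\|W_k\|^2=\sum_{j\in J,\,j\le k}\big(\|w_j\|^2+2w_j^TW_{j-1}\big).$$
Outside probability $Ce^{-n^c}$, all $\|w_j\|^2$ are at most $C_2n$, for a suitable constant $C_2$.

Consider the martingale with increments
$$w_j^TW_{j-1}\,\mathbf 1\{\|W_{j-1}\|^2\le(C_2+2)n^2\},\qquad j\in J.$$
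Each increment has $L^m$ norm at most $Cm^{1/q}n$. By the inequalities of Burkholder and Doob, the maximal modulus of the martingale has $L^m$ norm at most $Cm^{1+1/q}n^{3/2}$. Taking $m$ to be a small power of $n$ shows that this maximum is at most $n^2$ outside probability $Ce^{-n^c}$.

On these events, induction on $k$ gives $\|W_k\|^2\le(C_2+2)n^2$ for all $k$. The average $\bar x$ of the $x_i$ over $J$ therefore satisfies $\|\bar x-s\|\le C$. Since $\sum_{i\in J}x_ix_i^T\succeq|J|\,\bar x\bar x^T$,
$$\sigma\Big(I+\frac1{|z|n}\sum_{i\in J}x_ix_i^T\Big)\succeq c\sigma(I+\bar x\bar x^T)\succeq c'\sigma\Sigma.$$
By (26), (A3) holds with $\varepsilon=cd$ and failure probability $Ce^{-n^c}$.

**Conclusion.** Take $L=t_0=(nd)^{1/4}$. Since $d\le\kappa$, we may take $\varpi=Ce^{-(nd)^c}$ with $0<c\le1/4$.

The asserted bound is trivial unless $Cn^2e^{-(nd)^c}<1$. After enlarging the constant in that bound, we may therefore assume that $nd$ is large, $\ell\le(nd)^{1/4}$ and $\varpi\le1/N$. Since $\nu\varepsilon\asymp nd$, condition (4) holds.

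Finally, $\operatorname{Im}(\zeta M)\preceq CI$ and $|\zeta|\asymp1$. Theorem 3(a) and polarization finish the proof. ∎
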